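\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sol}{\mathbf{S}}
\newcommand{\RcHom}{R\mathcal{H}om}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
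\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\title[Endomorphisms of solutions and regularity]{On the endomorphisms of the solution complex and the regularity of holonomic $\mathcal{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a complex manifold, and let $\Sol$ be the solution functor on the category $D^b_{\hol}(\cD_X)$ of bounded complexes with holonomic cohomology. For any two objects $\cM_1,\cM_2$ of this category, $\Sol$ induces a morphism of constructible complexes
$$
RH_{\cM_1,\cM_2}:\RcHom_{\cD_X}(\cM_1,\cM_2)\longrightarrow \RcHom_{\CC_X}(\Sol(\cM_2),\Sol(\cM_1)).
$$
It is invertible for regular complexes \cite{KK,Meb84}. Teyssier \cite{Tey} proved a converse: if $RH_{\cM,\cM}$ is invertible, then $\cM$ is regular. His hypothesis requires injectivity and surjectivity, in every degree and at every point. As far as we know it has not been weakened since. Related results concern other functors, such as the tensor square \cite{Tey15} or the enhanced solution functor \cite{DK}. We examine here how much of this hypothesis is needed. Our first result is

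\begin{theorem}\label{th1}
Let $\cM\in D^b_{\hol}(\cD_X)$. If the morphism of sheaves $\cH^0RH_{\cM,\cM}$ is surjective, then $\cM$ is regular.
\end{theorem}

Thus $\cM$ is regular if and only if every germ of endomorphism of $\Sol(\cM)$ comes from $\cM$. In particular, if all these germs are scalars, the topology of $\Sol(\cM)$ alone forces $\cM$ to be regular. When $\cM$ is a module, $\cH^0RH_{\cM,\cM}$ is always injective. So a holonomic module is regular if and only if, at each point, its germ and the germ of its solution complex have endomorphism algebras of the same dimension.

The remaining part of Teyssier's hypothesis does not imply regularity. For the meromorphic connection generated by $x^{1/2}e^{1/x}$ on $\CC$, the morphism $RH_{\cM,\cM}$ is a section of the projection $Rj_*\CC\oplus\CC_0\to Rj_*\CC$, where $j:\CC^*\hookrightarrow\CC$. It is therefore bijective in nonzero degrees and injective in degree $0$.

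It is natural to ask next whether one stalk, or the space of global sections, already detects regularity. For meromorphic connections the answer is positive.

\begin{theorem}\label{th2}
Let $\cM$ be a meromorphic connection on $X$ and let $K\subset X$ be compact, for instance a point. If $H^0(K,RH_{\cM,\cM})$ is surjective, then $\cM$ is regular near $K$.
\end{theorem}

For general holonomic modules the answer is negative, even if one assumes bijectivity in all degrees.

\begin{theorem}\label{th3}
\begin{enumerate}
\item There is an irregular holonomic module $\cM$ on a smooth projective surface such that
$$
\Hom(\cM,\cM[k])\longrightarrow\Hom(\Sol(\cM),\Sol(\cM)[k])
$$
is bijective for every integer $k$.
\item There is a holonomic module $\widetilde{\cM}$ on $\CC^6$, regular on no neighbourhood of $0$, such that the stalk of $RH_{\widetilde{\cM},\widetilde{\cM}}$ at $0$ is an isomorphism.
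\end{enumerate}
\end{theorem}

So $\Sol$ can be fully faithful on a triangulated subcategory containing irregular objects. This cannot happen on a curve, where the cone of $RH_{\cM,\cM}$ has discrete support. The dimension in (1) is thus minimal. We make no such claim for (2).

Let us describe the proofs. The argument of \cite{Tey} uses the vanishing of the whole cone of $RH_{\cM,\cM}$ to compare irregularity numbers. Here we have to produce a morphism that does not lift. In Section~\ref{s:red}, Theorem~\ref{th1} is reduced to the following statement in one variable, where $\cN(!0)$ is the dual of $\cN^\vee(*0)$.

\begin{theorem}\label{th4}
Let $\cN_1,\cN_2$ be germs of holonomic modules on $(\CC,0)$ with a common irregular composition factor. There is a morphism $g:\DR\cN_1\to\DR\cN_2$ such that the composite
$$
\overline g:\DR(\cN_1(!0))\longrightarrow\DR\cN_1\overset{g}{\longrightarrow}\DR\cN_2\longrightarrow\DR(\cN_2(*0))
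$$
is not induced by a morphism of $\cD$-modules.
\end{theorem}

The geometric steps of this reduction are those of \cite[\S5]{Tey}: non-characteristic sections, Mebkhout's regularity criterion, and the normalization of a curve. Theorem~\ref{th4} is proved in Section~\ref{s:curve}. The main point is that the monodromy automorphism of $\DR\cN$ lifts to $\cN$ only when $\cN$ is regular.

For Theorem~\ref{th2}, we construct in Section~\ref{s:conn} a nonzero morphism from $\DR\cM$ to its irregularity subsheaf. The tool is the twist by $f^s$ modulo $s^k$, borrowed from Beilinson \cite{Bei}.

The example of Theorem~\ref{th3} is built in Section~\ref{s:ex} from the module $\cA$ on the line whose Fourier transform has solutions $\exp(\xi^{1/3})$. The idea is that convolution with $x^{1/3}$, as in \cite{Katz}, fixes $\cA$ but permutes three direct summands of $\DR\cA$. We join two pull-backs of $\cA$ by an extension that involves two different such permutations, so that the projectors on these summands do not globalize.

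\section{Notation and background}

A complex is called \emph{regular} when all its cohomology modules are. The dual of $\cM$ is written $\cM^\vee$. We refer to \cite{HTT,Meb04} for the general theory.

\subsection{}\label{lift}
The de Rham functor $\DR$ is normalized so as to send holonomic modules to perverse sheaves. It is $t$-exact and conservative, hence faithful on modules. Up to a shift it is Verdier dual to $\Sol$, so we may use it in place of $\Sol$ to describe $RH$.

We say that a morphism $\DR\cM_1\to\DR\cM_2$ \emph{lifts} if it is the image of a morphism $\cM_1\to\cM_2$. A pair $(\cM_1,\cM_2)$ of germs at $x$ is \emph{full} if every germ of morphism $\DR\cM_1\to\DR\cM_2$ lifts. This means that $\cH^0RH_{\cM_1,\cM_2}$ is surjective at $x$.

\subsection{}\label{loc}
For $f:Y\to X$, we write $f^+$ and $f_+$ for the inverse and direct images, and $f^\dag=f^+[\dim Y-\dim X]$. If $f$ is finite or projective, $f_+$ is left adjoint to $f^\dag$, and it commutes with duality, localization and $\DR$.

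A closed analytic subset $Z$, with open complement $j:X\setminus Z\hookrightarrow X$, gives a triangle
$$
R\Gamma_{[Z]}\cM\longrightarrow\cM\longrightarrow R\cM(*Z)\overset{+1}{\longrightarrow}.
$$
If $\cN$ is holonomic with support in $Z$, then $R\cN(*Z)=0$ and there is no nonzero morphism from $\cN$ to a shift of $R\cM(*Z)$. If $\cM$ is regular, so is $R\cM(*Z)$, and its de Rham complex is $Rj_*j^{-1}\DR\cM$.

\subsection{}\label{irr}
Mebkhout's irregularity complex is $\Irr^*_Z(\cM)=\Sol(R\cM(*Z))_{|Z}$. We use the following facts, which are also recalled or used in \cite{Tey}.
\begin{enumerate}
\item[(a)] Up to a shift, $\Irr^*$ commutes with proper direct images \cite[3.6-6]{Meb04}.
\item[(b)] $\Irr^*_Z(\cM)=0$ if $\cM$ is regular, or if $Z$ is smooth and non-characteristic for $\cM$. If $\Irr^*_x(\cM)=0$ for every point $x$, then $\cM$ is regular \cite[6.2-6]{Meb04}.
\item[(c)] Let $\cM$ be a module with irreducible support $Y$. Let $Z$ be a hypersurface not containing $Y$, outside which $Y$ is smooth and the characteristic variety of $\cM$ is the conormal bundle of $Y$. Such hypersurfaces exist locally when $\dim Y>0$. If $\dim\Supp\Irr^*_Z(\cM)<\dim Y-1$, then $\cM(*Z)$ is regular \cite[4.3-16]{Meb04}; see \cite[\S1.9]{Tey}.
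\item[(d)] If $\cM$ is a module and $Z$ is a hypersurface, $R\Gamma_Z\DR(\cM(*Z))$ is perverse \cite[3.5-2]{Meb04}. Up to a shift, it is dual to $\Irr^*_Z(\cM)$.
\item[(e)] Up to a shift, the cone of $RH_{\cM_1,\cM_2}$ is dual to $\Irr^*_{\Delta}(\cM_1^\vee\boxtimes\cM_2)$, where $\Delta\subset X\times X$ is the diagonal \cite[7.3]{Meb04}; see \cite[\S2]{Tey}.
\end{enumerate}

\begin{lemma}\label{trans}
Let $i:Z\hookrightarrow X$ be a closed submanifold with $\Irr^*_Z(\cM)=0$. For any closed analytic subset $Z'\subset Z$, the complexes $\Irr^*_{Z'}(\cM)$ and $\Irr^*_{Z'}(i^+\cM)$ agree up to a shift.
\end{lemma}

\begin{proof}
The complex $R\cM(*Z)$ is already localized along $Z'$. Hence $\Irr^*_{Z'}(R\cM(*Z))=\Irr^*_Z(\cM)_{|Z'}=0$. We may therefore replace $\cM$ by $R\Gamma_{[Z]}\cM=i_+i^\dag\cM$, and (a) applies.
\end{proof}

\subsection{}\label{disc}
For what follows, see \cite[Ch.~II and IV]{Mal}. A germ $F$ of perverse sheaf on $(\CC,0)$ amounts to two finite dimensional spaces with maps
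$$
\can:\Psi F\to\Phi F,\qquad \var:\Phi F\to\Psi F,
$$
such that $T=(1+\var\circ\can,\,1+\can\circ\var)$ is invertible. Then $T$ is an automorphism of $F$, called its \emph{monodromy}. It commutes with all morphisms. The space $\Psi F$ depends only on the restriction of $F$ to the punctured disc, and $\ker(\can)=\cH^{-1}(F)_0$.

We write $\Psi\cN$ and $\Phi\cN$ when $F=\DR\cN$. The additive function $\dim\Phi\cN-\dim\Psi\cN$ equals $1$ on the Dirac module $\delta$. By Malgrange's index theorem, it equals the irregularity number $\irr\cN$ on a meromorphic connection.

Finally, $\cD_{\CC,0}$ has global dimension one. So a germ of holonomic complex on $(\CC,0)$ is the direct sum of its shifted cohomology modules.

\section{Reduction of Theorem \ref{th1} to Theorem \ref{th4}}\label{s:red}

We assume Theorem~\ref{th4} and argue by induction on $\dim X$, the case of dimension $0$ being trivial. Let $\cM$ be such that $(\cM,\cM)$ is full at every point.

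\subsection{Regularity outside a discrete set}
Choose a Whitney stratification such that the characteristic variety of $\cM$ lies in the union of the conormal bundles of the strata. Then $F=\DR\cM$ is constructible for this stratification. Through any point of a stratum of positive dimension passes a small smooth hypersurface $i:Y\hookrightarrow X$ transversal to all strata. It is non-characteristic for $\cM$. Hence $F_{|Y}\simeq\DR(i^+\cM)[1]$, compatibly with the local endomorphisms of $\cM$.

Let $y\in Y$. By Thom's isotopy lemma, $(X,y)$ is homeomorphic to $(Y,y)\times(\CC,0)$ in such a way that $F$ becomes the pull-back of $F_{|Y}$. So a germ of endomorphism of $F_{|Y}$ extends to $F$. This extension lifts to $\cM$, and applying $i^+$ gives a lift of the original germ.

By induction $i^+\cM$ is regular, and Lemma~\ref{trans} gives $\Irr^*_y(\cM)=0$. By \ref{irr}(b), the complex $\cM$ is regular outside the strata of dimension $0$. From now on we work with germs at a point $x$ outside which $\cM$ is regular, and we suppose for contradiction that $\cM$ is irregular.

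\subsection{Passage to complexes supported on a curve}
Let $\cL$ be a composition factor of some $\cH^k\cM$. Its support is irreducible. If this support is $\{x\}$, then $\cL$ is regular. If it has dimension at least $2$, choose $Z$ as in \ref{irr}(c). The complex $\Irr^*_Z(\cL)$ is supported at $x$, so $\cL(*Z)$ and its submodule $\cL$ are regular. The union of the supports of the irregular factors is therefore a curve $C$.

By \ref{loc}, the complexes $\cQ=R\cM(*C)$ and $\cP=(R\cM^\vee(*C))^\vee$ are regular. Put
$$
\cM_1=(R\Gamma_{[C]}\cM^\vee)^\vee,\qquad \cM_2=R\Gamma_{[C]}\cM .
$$
These complexes are supported on $C$, and they fit into triangles
$$
\cP\to\cM\to\cM_1\overset{+1}{\to},\qquad \cM_2\to\cM\to\cQ\overset{+1}{\to}.
$$
In particular $\cM_2$ is irregular, and the composite $\cM_2\to\cM_1$ has a regular cone.

\begin{lemma}\label{full}
The pair $(\cM_1,\cM_2)$ is full.
\end{lemma}

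\begin{proof}
Let $j$ be the inclusion of the complement of $C$. Since $\cQ$ and $\cP$ are regular, we have $\DR\cQ=Rj_*j^{-1}F$ and $\DR\cP=j_!j^{-1}F$. So for every $k$, the groups $\Hom(\cM_2,\cQ[k])$ and $\Hom(\cP,\cM_2[k])$ vanish, and so do the corresponding groups for de Rham complexes.

The first vanishing gives $\Hom(\cM,\cQ[k])=\Hom(\cQ,\cQ[k])$, and likewise for de Rham complexes. By the Riemann--Hilbert correspondence, $\DR$ is bijective on this group. Now map the exact sequence
$$
\Hom(\cM,\cQ[-1])\to\Hom(\cM,\cM_2)\to\Hom(\cM,\cM)\to\Hom(\cM,\cQ)
$$
to its de Rham counterpart. The first and fourth comparison maps are bijective and the third is surjective. By the four lemma, the second is surjective. The second vanishing identifies this map with the comparison map of the pair $(\cM_1,\cM_2)$.
\end{proof}

\subsection{Passage to the normalization of a branch}
Let $\nu_l:(\CC,0)\to(X,x)$ be the normalizations of the branches of $C$. For a complex $\cN$ supported on $C$, the adjunction $\bigoplus_l\nu_{l+}\nu_l^\dag\cN\to\cN$ is invertible outside $x$, by Kashiwara's equivalence. Hence
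\begin{equation}\label{branches}
R\cN(*x)\simeq\bigoplus_l\nu_{l+}\big((\nu_l^\dag\cN)(*0)\big).
\end{equation}
Since $\cM_2$ is irregular, there is therefore a branch $\nu=\nu_l$ for which $\cN_2:=\nu^\dag\cM_2$ is irregular. Put $\cN_1=(\nu^\dag\cM_1^\vee)^\vee$. Apply \eqref{branches} to $\cM_1^\vee$ and dualize, then apply it to $\cM_2$. We get morphisms
\begin{equation}\label{sandwich}
\nu_+(\cN_1(!0))\to\cM_1\to\nu_+\cN_1,\qquad
\nu_+\cN_2\to\cM_2\to\nu_+(\cN_2(*0)),
\end{equation}
whose composites are the direct images of the canonical morphisms.

For any $\cN$ on $(\CC,0)$, the unit $\cN\to\nu^\dag\nu_+\cN$ is invertible outside $0$. It is thus invertible after localization at $0$. We draw two consequences.

First, $\cM_1\to\nu_+\cN_1$ is invertible along the punctured branch, so $(\nu^\dag\cM_1)(*0)\simeq\cN_1(*0)$. Hence $\cM_2\to\cM_1$ induces a morphism $\cN_2(*0)\to\cN_1(*0)$ with regular cone. It follows that, for some $k$, the modules $\cH^k\cN_1$ and $\cH^k\cN_2$ have a common irregular composition factor.

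Second, by adjunction, every morphism $\nu_+(\cN_1(!0))\to\nu_+(\cN_2(*0))$ has the form $\nu_+\varphi$.

Let $g:\DR\cH^k\cN_1\to\DR\cH^k\cN_2$ be given by Theorem~\ref{th4}. By \ref{disc}, it is the $k$-th perverse cohomology of a morphism $h:\DR\cN_1\to\DR\cN_2$. By Lemma~\ref{full}, the composite
$$
\DR\cM_1\longrightarrow\nu_*\DR\cN_1\overset{\nu_*h}{\longrightarrow}\nu_*\DR\cN_2\longrightarrow\DR\cM_2
$$
lifts. Compose a lift with the first and last arrows of \eqref{sandwich}. We obtain $\varphi:\cN_1(!0)\to\cN_2(*0)$ with $\nu_*\DR\varphi=\nu_*\overline h$. Since $\nu$ is a topological closed embedding, $\DR\varphi=\overline h$. Then $\cH^k\varphi$ lifts $\overline g$, which is a contradiction. Thus Theorem~\ref{th4} implies Theorem~\ref{th1}.

\section{Proof of Theorem \ref{th4}}\label{s:curve}

All modules in this section are holonomic germs on $(\CC,0)$.

\subsection{Lifting the monodromy}

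\begin{proposition}\label{mono}
If the monodromy $T$ of $\DR\cN$ lifts to $\cN$, then $\cN$ is regular.
\end{proposition}

\begin{proof}
Let $t$ be a lift of $T$. For a submodule $\cN'$, the morphism $\cN'\to\cN/\cN'$ induced by $t$ is killed by $\DR$, so it is zero. Thus $t$ acts on each composition factor $\cL$, and it does so by a scalar $\lambda$ by Schur's lemma. Suppose that $\cL$ is irregular. Then $\cL$ embeds in $\cL(*0)$, which is an irreducible meromorphic connection. Let $n>0$ be its rank and $r$ its irregularity.

We first show that $\dim\Phi\cL=n$. We have $\ker(\can)=\Hom(\cO,\cL)=0$. The same argument for $\cL^\vee$ shows that $\var$ is surjective. Hence $\lambda-1=\can\circ\var$ is nonzero, so $\can$ and $\var$ are bijective.

Write $\cL(*0)/\cL=\delta^{m}$. By \ref{disc} and the previous step, $m=r$. Consider the sequence
$$
0\to\CC[[x]]\to\CC((x))\to\delta\to0 .
$$
The formal solution complex of a localized module vanishes, so
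$$
r=m\leq\dim\Hom(\cL(*0),\delta)=\dim\Hom(\cL(*0),\CC((x)))<n .
$$
The last inequality holds because an irregular connection is not formally trivial.

On the other hand, the monodromy on $\Psi\cL$ is scalar. After a twist by a suitable $x^\alpha$, the connection $\cL(*0)$ therefore extends to a meromorphic connection on $\PP^1$ whose only pole is $0$. Its germ at $0$ is irreducible and irregular, so it has no horizontal meromorphic section. Deligne's index formula \cite[II.6.21]{Del} for its de Rham cohomology on $\PP^1\setminus\{0\}$ reads $-\dim H^1=n-r$. Hence $r\geq n$, a contradiction.
\end{proof}

\subsection{End of the proof}
Suppose that $\overline g$ lifts for every $g:\DR\cN_1\to\DR\cN_2$. Lifts are unique, and they form a finite dimensional subspace $V$ of $\Hom(\cN_1(!0),\cN_2(*0))$. Since $T\overline g=\overline{Tg}$, there is a linear map $t:V\to V$ with $\DR(t\varphi)=T\circ\DR\varphi$.

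Let $\cI$ be the image of the evaluation
$$
e:V\otimes\cN_1(!0)\longrightarrow\cN_2(*0).
$$
We have $\DR(e\circ(t\otimes\id))=T\circ\DR e$. So $e\circ(t\otimes\id)$ vanishes on $\ker e$, and it induces an endomorphism of $\cI$ lifting $T$. By Proposition~\ref{mono}, $\cI$ is regular.

Let $\cN_1'$ be the smallest submodule of $\cN_1$ with regular quotient, and let $\cN_2'$ be the largest regular submodule of $\cN_2$. Localizing the lift of $\overline g$ gives a morphism $\cN_1\to\cI(*0)$ which induces $\Psi g$. It vanishes on $\cN_1'$. Moreover, the preimage of $\cI(*0)$ in $\cN_2$ is regular. So for every $g$,
$$
\Psi g(\Psi\cN_1')=0\quad\text{and}\quad \Psi g(\Psi\cN_1)\subset\Psi\cN_2' .
$$
A common irregular factor $\cL$ of $\cN_1$ and $\cN_2$ is a subquotient of both $\cN_1'$ and $\cN_2/\cN_2'$. By Lemma~\ref{quiver}, the monodromy of $\DR\cL$ is the identity, which lifts. This contradicts Proposition~\ref{mono}. Theorems~\ref{th4} and~\ref{th1} are proved.

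\section{Proof of Theorem \ref{th2}}\label{s:conn}

\subsection{A morphism to the irregularity subsheaf}
Let $\cM$ be a meromorphic connection with poles along a hypersurface $D$. Let $j:X\setminus D\hookrightarrow X$ and $F=\DR\cM$. By \ref{irr}(d), the object $I=R\Gamma_DF$ depends exactly on $\cM$, and there is an exact sequence of perverse sheaves
\begin{equation}\label{seqI}
0\longrightarrow I\longrightarrow F\longrightarrow Rj_*j^{-1}F\longrightarrow0 .
\end{equation}
We work in the abelian category of germs of perverse sheaves along $K$.

\begin{proposition}\label{toI}
If $I\neq0$ in this category, then $\Hom(F,I)\neq0$.
\end{proposition}

\begin{proof}
Suppose first that $D$ has a global equation $f$. Put $\cM_k=\cM f^s\otimes\CC[s]/(s^k)$. Let $F_k$ and $I_k$ be the associated perverse sheaves, and let $L_k=j^{-1}F_k$. The filtration by powers of $s$ makes $F_k$ and $I_k$ iterated extensions of $k$ copies of $F$ and of $I$ respectively. In particular $s^{k-1}I_k\neq0$.

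Consider the morphism of perverse sheaves $\alpha:j_!L_k\to Rj_*L_k$. Let $\tau$ be the monodromy of the perverse nearby cycles $\psi_fL_1$. The kernel and cokernel of $\alpha$ are those of $\tau e^{-2\pi is}-1$ acting on $\psi_fL_1\otimes\CC[s]/(s^k)$. Since $K$ is compact, $P(\tau)=0$ for some nonzero polynomial $P$. Hence this kernel and this cokernel are killed by $s^a$, where $a$ is the order of $P(e^{2\pi is})$ at $s=0$. The integer $a$ does not depend on $k$.

It follows that $s^a$ maps $Rj_*L_k$ into the image of $\alpha$, and that $s^a$ on $j_!L_k$ factors through this image. Composing these two maps gives $\beta:Rj_*L_k\to j_!L_k$ with $\alpha\beta=s^{2a}$. Let $\gamma$ be the composite
$$
F_k\longrightarrow Rj_*L_k\overset{\beta}{\longrightarrow}j_!L_k\longrightarrow F_k .
$$
By \eqref{seqI}, the morphism $s^{2a}-\gamma$ sends $F_k$ into $I_k$, and it restricts to $s^{2a}$ on $I_k$. So $\Hom(F_k,I_k)\neq0$ for $k>2a$. By d\'evissage, $\Hom(F,I)\neq0$.

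In general, let $q:X'\to X$ be the $\CC^*$-bundle attached to $\cO(D)$. Then $q^{-1}D$ has a global equation $f$. The nearby cycles of $q^{-1}F$ along $f$ are locally constant on the fibres of $q$. So a single polynomial $P$ kills $\tau$ over $q^{-1}U$, for $U$ a small neighbourhood of $K$. The argument above then applies to $q^+\cM$, in the inductive limit over $U$ of the categories of perverse sheaves on $q^{-1}U$. Since $q$ is a smooth fibration with connected fibres, $q^{-1}[1]$ is fully faithful on perverse sheaves \cite[4.2.5]{BBD}. The result follows.
\end{proof}

\subsection{End of the proof}
If $I\neq0$, Proposition~\ref{toI} gives a nonzero endomorphism $F\to I\to F$ along $K$ which vanishes outside $D$. A lift of it would vanish outside $D$ too, and so it would be zero because $\cM=\cM(*D)$. The hypothesis of Theorem~\ref{th2} thus forces $I=0$ near $K$. By \ref{irr}(c) and (d), $\cM$ is regular near $K$.

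\section{Proof of Theorem \ref{th3}}\label{s:ex}

The constructions of this section are algebraic. We pass to the analytic category whenever $\DR$, $\Irr^*$ or $RH$ is applied. We write $\cE^g$ for the connection $(\cO,d+dg)$. For a holonomic module $\cN$ on $\Aff^1_x\times Y$, we denote by $\widehat{\cN}$ its partial Fourier transform, with kernel $\cE^{-x\xi}$. This is an exact equivalence, under which $\xi=\partial_x$ and $\partial_\xi=-x$.

\subsection{Two modules on the line}\label{line}
Let $\pi:\Gm\to\Aff^1_\xi$ be the map $u\mapsto u^3$, and define $\cA$ by $\widehat{\cA}=\pi_+\cE^u$. Outside $\xi=0$, the module $\widehat{\cA}$ is given by the operator $3\theta(3\theta-1)(3\theta-2)-\xi$, where $\theta=\xi\partial_\xi$. Up to copies of $\cO$, the module $\cA$ therefore has the same composition factors as the module given by
$$
3\vartheta(3\vartheta+1)(3\vartheta+2)+\partial_x,\qquad\vartheta=\partial_xx .
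$$
By Fuchs' criterion, $\cA$ is irregular at $0$ and regular at all other points of $\PP^1$. Since $\partial_x=\xi$ acts bijectively, the de Rham cohomology of $\cA$ on $\Aff^1$ is zero.

On $\Aff^1_v$, the space $\Ext^1(\cE^{v^3},\cO)=H^1_{\mathrm{dR}}(\Aff^1,\cE^{-v^3})$ has basis $dv$, $v\,dv$. Let
$$
0\longrightarrow\cO\longrightarrow\cG_0\longrightarrow\cE^{v^3}\longrightarrow0
$$
be the extension with class $(1+v)\,dv$. It splits formally at infinity. Let $\cG_1$ and $\cG_2$ be the minimal extensions to $\PP^1$ of $\cG_0$ and of $\cG_0\otimes\cE^{-v^3}$. The formal splitting gives exact sequences
\begin{equation}\label{seqG}
\begin{gathered}
0\to\cO_{\PP^1}\to\cG_1\to\cE^{v^3}(*\infty)\to0,\\
0\to\cE^{-v^3}(*\infty)\to\cG_2\to\cO_{\PP^1}\to0 .
\end{gathered}
\end{equation}
For $\zeta^3=1$ and $i=0,1,2$, let $\cG_{i,\zeta}$ be the pull-back of $\cG_i$ by $v\mapsto\zeta v$.

\subsection{The surface and the module}
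Consider the closure in $(\PP^1)^3$ of the affine surface $x_2-x_1=y^3$. The additive group acts on it by $h\cdot(x_1,x_2,y)=(x_1+h,x_2+h,y)$. For $i=1,2$, the open set $U_i=\{x_i\neq\infty\}$ is invariant, and $(x_i,y)$ identifies it with $\Aff^1\times\PP^1$. In either chart, $U_0=U_1\cap U_2$ is given by $y\neq\infty$. Let $X$ be an equivariant projective resolution which is an isomorphism over $U=U_1\cup U_2$.

Let $m:\Gm\times\PP^1\to\PP^1$ be the map $(u,y)\mapsto v=uy$. For $i=1,2$, define a module $\cM^{(i)}$ on $U_i$ by its Fourier transform with respect to $x_i$:
\begin{equation}\label{defM}
\widehat{\cM}^{(i)}=(\pi\times\id)_+(\cE^u\otimes m^+\cG_i).
\end{equation}
On $U_0$, the transform with respect to $x_2$ is the transform with respect to $x_1$ twisted by $\cE^{-\xi y^3}$. Since $\xi y^3=v^3$, the modules $\cM^{(1)}$ and $\cM^{(2)}$ glue to a module on $U$. Let $\cM$ be its direct image on $X$.

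Let $\cM_i$ be the direct image on $X$ of the module $\cA\boxtimes\cO_{\PP^1}$ on $U_i$. It is a module, since $X\setminus U_i$ is a divisor. It is the pull-back of $\cA(*\infty)$ by $x_i:X\to\PP^1$. So it is irregular along $D_i=\{x_i=0\}$ and regular elsewhere.

Formula \eqref{defM} is exact in $\cG_i$. It sends $\cO_{\PP^1}$ to $\cA\boxtimes\cO_{\PP^1}$, and it sends a module localized at $v=\infty$ to a module localized along $y=\infty$. The sequences \eqref{seqG} therefore glue to an exact sequence on $U$, whose direct image on $X$ is
\begin{equation}\label{seqM}
0\longrightarrow\cM_1\longrightarrow\cM\longrightarrow\cM_2\longrightarrow0 .
\end{equation}
Thus $\cM$ is an irregular holonomic module. Since $\cA$ has no de Rham cohomology, we also have
\begin{equation}\label{acyclic}
R\Gamma(X,\DR\cM)=0 .
\end{equation}

\subsection{From the diagonal to a point of the line}
Let $a:\Aff^1\times X\to X\times X$ be the map $(h,z)\mapsto(z,h\cdot z)$, and let $p:\Aff^1\times X\to\Aff^1$ be the projection. Put
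$$
\cC=p_+a^+(\cM^\vee\boxtimes\cM)\in D^b_{\hol}(\cD_{\Aff^1}).
$$

\begin{proposition}\label{conv}
Up to a shift, $R\Gamma(\Delta,\Irr^*_\Delta(\cM^\vee\boxtimes\cM))$ is isomorphic to $\Irr^*_0(\cC)$.
\end{proposition}

\begin{proof}
On $\Aff^1\times X\times X$, consider the module $\cN=\cO\boxtimes\cM^\vee\boxtimes\cM$ and the submanifolds $H=\{h=0\}$ and $Z=\{(h,z,h\cdot z)\}$. The first is non-characteristic, so $\Irr^*_H(\cN)=0$.

We claim that $\Irr^*_Z(\cN)=0$. By \eqref{seqM}, it is enough to prove this for $\cO\boxtimes\cM_i^\vee\boxtimes\cM_j$ near a point $(h,z,z')$ of $Z$. If $z\notin D_i$ and $z'\notin D_j$, this module is regular there. If $z\in D_i$, it is locally a pull-back by the submersion $(h,z,z')\mapsto(x_i(z),z')$. The restriction of this map to $Z$ is $(h,z')\mapsto(x_i(z')-h,z')$, which is again a submersion. So $Z$ is non-characteristic there. The case $z'\in D_j$ is symmetric, and the claim follows.

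We can now compute $\Irr^*_{Z\cap H}(\cN)$ by Lemma~\ref{trans} in two ways. Restriction to $H$ gives $\Irr^*_\Delta(\cM^\vee\boxtimes\cM)$. Restriction to $Z$ gives $\Irr^*_{\{0\}\times X}(a^+(\cM^\vee\boxtimes\cM))$. Since $p$ is proper, \ref{irr}(a) concludes the proof.
\end{proof}

\subsection{Regularity of $\cC$}

\begin{proposition}\label{Creg}
The complex $\cC$ is regular.
\end{proposition}

\begin{proof}
The module $\cM$ is a direct image from the invariant open set $U$. By base change and the projection formula, $a^+(\cM^\vee\boxtimes\cM)$ is then a direct image from $\Aff^1\times U$. Let $\cC_i$ be the direct image on $\Aff^1$ of its restriction to $\Aff^1\times U_i$. We have a Mayer--Vietoris triangle
\begin{equation}\label{MV}
\cC\longrightarrow\cC_1\oplus\cC_2\longrightarrow\cC_0\overset{+1}{\longrightarrow}.
\end{equation}

On $\Aff^1\times U_i$, use the coordinates $x_i$, $x_i'=x_i+h$ and $y$. The Fourier kernel factors as $\cE^{-h\xi}=\cE^{x_i\xi}\otimes\cE^{-x_i'\xi}$. The transform of $(\cM^{(i)})^\vee$ with kernel $\cE^{x_i\xi}$ is the dual of $\widehat{\cM}^{(i)}$. Integrating first in $x_i$ and $x_i'$, we find that $\widehat{\cC}_i$ is the direct image on $\Aff^1_\xi$ of
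$$
(\widehat{\cM}^{(i)})^\vee\otimes^{\mathbb L}_{\cO}\widehat{\cM}^{(i)} .
$$
Restricting to $y\neq\infty$ in either chart gives $\widehat{\cC}_0$, since the twists by $\cE^{\pm\xi y^3}$ cancel.

Pull back by $\pi$ and use the coordinates $(u,v)$ on $\Gm\times\PP^1$. Then $\widehat{\cM}^{(i)}$ becomes $\bigoplus_\zeta\cE^{\zeta u}\boxtimes\cG_{i,\zeta}$. Hence, for $i=0,1,2$ and up to a common shift,
$$
\pi^+\widehat{\cC}_i\simeq\bigoplus_{\zeta,\zeta'}\cE^{(\zeta'-\zeta)u}\otimes_{\CC}\RHom(\cG_{i,\zeta},\cG_{i,\zeta'}).
$$
On each summand, the maps $\cC_i\to\cC_0$ become the restrictions from $\PP^1$ to $\Aff^1$.\footnote{Other choices of the duality isomorphisms would only multiply these maps by nonzero scalars, because the $\cE^{\zeta u}\boxtimes\cG_{0,\zeta}$ have only scalar endomorphisms and no morphisms between them. Such scalars do not affect the argument.}

By Lemma~\ref{MVlemma}, the second arrow of \eqref{MV} is invertible on the summands with $\zeta\neq\zeta'$. The remaining summands are constant. So the cohomology modules of $\pi^+\widehat{\cC}$ are extensions of trivial connections on $\Gm$. Consequently, every composition factor of a cohomology module of $\widehat{\cC}$ is $\cO$, the Dirac module at $0$, or a Kummer module $\xi^{\pm1/3}$. The inverse Fourier transform permutes these four regular modules, so $\cC$ is regular.
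\end{proof}

By Propositions~\ref{conv} and~\ref{Creg}, the complex $\Irr^*_\Delta(\cM^\vee\boxtimes\cM)$ has no hypercohomology. By \ref{irr}(e) and Verdier duality on the compact manifold $X$, the same holds for the cone of $RH_{\cM,\cM}$. This proves Theorem~\ref{th3}(1).

\subsection{The affine cone}
Embed $X$ in $\PP^5$ and let $\cM'$ be the direct image of $\cM$. By Kashiwara's equivalence, \eqref{acyclic} and what we have just proved, both $\DR\cM'$ and the cone of $RH_{\cM',\cM'}$ have no hypercohomology on $\PP^5$.

Let $b:B\to\CC^6$ be the blow-up of the origin, $E$ its exceptional divisor, and $q:B\to\PP^5$ the projection. Put
$$
\cN=(q^+\cM')(*E),\qquad\widetilde{\cM}=b_+\cN .
$$
Locally on $B$, the module $\cN$ is $\cM'\boxtimes\cO_\CC(*0)$. By the K\"unneth formula, $\DR\cN$ and $\RcHom(\cN,\cN)$ are the derived direct images of their restrictions to $B\setminus E$. The unit $\cN\to b^\dag b_+\cN$ is invertible, because it is so outside $E$ and both terms are localized along $E$. Hence
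$$
\RcHom(\widetilde{\cM},\widetilde{\cM})\simeq Rb_*\RcHom(\cN,\cN),\qquad\DR\widetilde{\cM}\simeq Rb_*\DR\cN .
$$

Let $j:\CC^6\setminus\{0\}\hookrightarrow\CC^6$. It follows that $\DR\widetilde{\cM}$, and both terms of $RH_{\widetilde{\cM},\widetilde{\cM}}$, are unchanged by $Rj_*j^{-1}$. So $\DR\widetilde{\cM}$ and the cone of $RH_{\widetilde{\cM},\widetilde{\cM}}$ are each of the form $Rj_*q^{-1}G$, with $R\Gamma(\PP^5,G)=0$. The stalk of such a complex at $0$ is $R\Gamma(S^{11},q^{-1}G)$. It vanishes by the Gysin sequence of the Hopf fibration.

Thus $RH_{\widetilde{\cM},\widetilde{\cM}}$ is invertible at $0$. Moreover, $\DR\widetilde{\cM}$ is perverse outside $0$ and has zero stalk and costalk at $0$. It is therefore perverse, and $\widetilde{\cM}$ is a module. This module is irregular along the punctured cone over $D_1$, which meets every neighbourhood of $0$. This proves Theorem~\ref{th3}(2).

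\section{Two auxiliary lemmas}

\subsection{}
We use the notation of \ref{disc}.

\begin{lemma}\label{quiver}
Let $A'\subset A$ and $B'\subset B$ be germs of perverse sheaves on $(\CC,0)$. Suppose that for every $g:A\to B$, the map $\Psi g$ vanishes on $\Psi A'$ and has image in $\Psi B'$. Then $T=\id$ on every common subquotient of $A'$ and $B/B'$.
\end{lemma}

\begin{proof}
The category splits according to the generalized eigenvalues of $T$. So we may assume that $T$ has a single eigenvalue $\lambda$ on $A\oplus B\neq0$. We show that $T=\id$ on $A'$ or on $B/B'$.

For $\lambda=1$, our objects are the nilpotent representations of the oriented cycle with vertices $\Psi$ and $\Phi$. For $\lambda\neq1$, the map $\can$ is bijective, and they are the nilpotent representations of the loop $T-\lambda$ at the single vertex $\Psi$. Let $\ell$ be minimal such that the paths of length $\ell$ kill $A\oplus B$. Let $\Lambda$ be the quotient of the path algebra by these paths. It is a self-injective Nakayama algebra \cite[IV.2]{ARS}: its finite dimensional modules are direct sums of uniserial ones, and the uniserial modules of length $\ell$ are both projective and injective. So $A$ or $B$ has an indecomposable direct summand $W$ which is projective and injective over $\Lambda$.

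Suppose that $W$ is a summand of $B$. Every morphism $A'\to W$ extends to $A$, so by hypothesis it vanishes on $\Psi A'$. Now $W$ is the injective hull of the simple module at one vertex, and every linear form on the space of $A'$ at this vertex is induced by a morphism $A'\to W$. If the vertex is $\Psi$, we get $\Psi A'=0$. If it is $\Phi$, every linear form on $\Phi A'$ vanishes on $\can(\Psi A')$, so $\can=0$ on $A'$. In both cases $T=\id$ on $A'$.

Suppose that $W$ is a summand of $A$. Every morphism $W\to B/B'$ factors through $B$, so by hypothesis it vanishes on $\Psi W$. Now $W$ is the projective cover of the simple module at one vertex, and its generator can be sent to any vector of $B/B'$ at this vertex. Hence $\Psi(B/B')=0$, or $\var=0$ on $B/B'$. In both cases $T=\id$ on $B/B'$.
\end{proof}

\subsection{}
We use the notation of \ref{line}. All $\RHom$ are algebraic and global.

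\begin{lemma}\label{MVlemma}
For distinct cube roots of unity $\zeta$ and $\zeta'$, restriction to $\Aff^1$ induces an isomorphism
$$
\RHom(\cG_{1,\zeta},\cG_{1,\zeta'})\oplus\RHom(\cG_{2,\zeta},\cG_{2,\zeta'})\overset{\sim}{\longrightarrow}\RHom(\cG_{0,\zeta},\cG_{0,\zeta'}).
$$
\end{lemma}

\begin{proof}
The right-hand side is the de Rham cohomology on $\Aff^1$ of the connection $\cV=\cH om_\cO(\cG_{0,\zeta},\cG_{0,\zeta'})$. A morphism $\cG_{0,\zeta}\to\cG_{0,\zeta'}$ preserves $\cO$, and it is determined by the scalars $c$ and $c'$ that it induces on $\cO$ and $\cE^{v^3}$. Comparing extension classes gives
$$
c\,\zeta(1+\zeta v)\,dv=c'\,\zeta'(1+\zeta'v)\,dv ,
$$
so $c=c'=0$. Thus $H^0(\cV)=0$, and likewise $H^0(\cV^\vee)=0$. The composition factors of $\cV$ are $\cO$, $\cO$, $\cE^{v^3}$ and $\cE^{-v^3}$. Its Euler characteristic is therefore $1+1-2-2$, and $\dim H^1(\cV)=2$.

Put $\cV_\infty=\cV\otimes\CC((1/v))$. Formally at infinity, each $\cG_{0,\zeta}$ is $\cO\oplus\cE^{v^3}$. Hence $H^1(\cV_\infty)=\CC^2$, where the two coordinates record the formal self-extensions of $\cO$ and of $\cE^{v^3}$.

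We claim that $H^1(\cV)\to H^1(\cV_\infty)$ is bijective. By residue duality, a linear form vanishing on its image is a horizontal section of $\cV_\infty^\vee$ that has zero residue against every polynomial $1$-form with values in $\cV$. In a polynomial basis, such a section contains no negative power of $v$. So it lies in $H^0(\cV^\vee)=0$. The map is thus surjective, and the claim follows by comparing dimensions.

Let $i=1$ or $2$. The quotient $\cG_{i,\zeta'}(*\infty)/\cG_{i,\zeta'}$ is the Dirac module $\delta_\infty$, and \eqref{seqG} gives $\RHom(\cG_{i,\zeta},\delta_\infty)=\CC[-1]$. So the spaces $E_i^k=\Ext^k(\cG_{i,\zeta},\cG_{i,\zeta'})$ vanish for $k\neq1,2$, and there is an exact sequence
$$
0\longrightarrow E_i^1\longrightarrow H^1(\cV)\longrightarrow\CC\longrightarrow E_i^2\longrightarrow0 .
$$
In particular $\dim E_i^1\geq1$.

In an extension of $\cG_{i,\zeta}$ by $\cG_{i,\zeta'}$, the formal regular part at infinity is an extension of $\CC[[1/v]]$ by itself, so it splits. Therefore $E_i^1$ lies in the kernel of the $i$-th coordinate of $H^1(\cV)\simeq\CC^2$. It follows that $E_1^1$ and $E_2^1$ are the two coordinate axes, and that $E_1^2=E_2^2=0$.
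\end{proof}

\end{document}
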